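\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\rL}{\operatorname{L}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\Cred}{\operatorname{C}^*_{\text{\rm red}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
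\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}
\begin{center}
{\LARGE\bf Locally compact groups with a type I regular\\[2mm] representation and a prescribed quotient}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that every countable group is the quotient, by an open metabelian subgroup, of a totally disconnected group whose regular representation is of type I. In particular, a locally compact group with a type I von Neumann algebra need not be exact.
\end{abstract}

\section{Introduction and statement of main result}

A discrete group $\Gamma$ has a small von Neumann algebra $\rL(\Gamma)$ only if it is small itself. Indeed, $\rL(\Gamma)$ is injective iff $\Gamma$ is amenable, and Kaniuth \cite{Ka} showed that $\rL(\Gamma)$ is of type I iff $\Gamma$ is virtually abelian. Both statements fail for locally compact groups. Connes \cite{Co} proved that $\rL(G)$ is injective for every connected group $G$, and Mackey \cite{Mac} found a group that is not of type I although its regular representation is. One recovers amenability from injectivity when $G$ is inner amenable, by a theorem of Lau and Paterson \cite{LP}.

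The standard non-amenable examples come from linear groups. If $\Gamma < \GL(n,\R)$ is discrete, then $\operatorname{M}_n(\R) \rtimes \Gamma$ has a type I von Neumann algebra, because $\Gamma$ acts freely and properly on a conull subset of the dual of $\operatorname{M}_n(\R)$. Such groups retain a weak form of amenability: they are \emph{exact}, by the work of Guentner, Higson and Weinberger \cite{GHW}. Exactness is also expected for all groups of type I. Caprace, Kalantar and Monod \cite{CKM} conjectured that these have a cocompact amenable subgroup, and a group with such a subgroup is exact. We refer to \cite{HR} for groups acting on trees and to \cite{WY} for recent work on the boundaries of groups with a cocompact amenable subgroup.

For a discrete group, exactness can be read off from the reduced C$^*$-algebra, by Kirchberg and Wassermann \cite{KW}, and from the von Neumann algebra, by Ozawa \cite{Oz2}. Kirchberg and Wassermann asked whether their theorem extends to locally compact groups. Positive answers under extra hypotheses were given by Anantharaman-Delaroche \cite{AD} and by Manor \cite{Man}. On the von Neumann algebra side, the first question to ask is whether $G$ has to be exact when $\rL(G)$ is injective, or at least when $\rL(G)$ is of type I. We are not aware of an answer in the literature.

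In this paper, we show that the answer is negative. In fact, a type I regular representation puts no restriction at all on the quotient of $G$ by an open amenable normal subgroup. We first recall the definition of exactness. \emph{All locally compact groups below are second countable.}

\begin{definition}[Kirchberg and Wassermann \cite{KW}]
A locally compact group $G$ is called \emph{exact} if the reduced crossed product by $G$ transforms short exact sequences of $G$-C$^*$-algebras into short exact sequences.
\end{definition}

If $G$ is exact, then $\Cred(G)$ is an exact C$^*$-algebra. There are finitely generated groups whose reduced C$^*$-algebra is not exact, see \cite{Gr,Oz1,Os}.

Our main result reads as follows.

\begin{theorem}\label{thm.main}
Let $H$ be a locally compact group. There exist a locally compact group $G$ and a closed, totally disconnected, metabelian, normal subgroup $N < G$ such that $G/N \cong H$ and
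\begin{itemize}
\item the von Neumann algebra $\rL(G)$ is injective,
\item if $H$ is totally disconnected, then $G$ is totally disconnected and $\rL(G)$ is of type I,
\item if $H$ is an infinite discrete group, then $\rL(G) \cong \rL^\infty([0,1]) \ovt \rB(\ell^2(\N))$.
\end{itemize}
Moreover, $G$ is unimodular whenever $H$ is unimodular, and $G$ can be chosen compactly generated whenever $H$ is compactly generated.
\end{theorem}

\begin{corollary}\label{cor.nonexact}
There exists a compactly generated, unimodular, totally disconnected group $G$ that is not exact and whose von Neumann algebra is of type I. More precisely, $\rL(G)$ is isomorphic with the von Neumann algebra of the real Heisenberg group.
\end{corollary}

So no property of $\rL(G)$ characterizes the exactness of $G$, and the conclusion of the conjecture in \cite{CKM} may fail if only the regular representation is assumed to be of type I. Theorem \ref{thm.main} is sharp in two respects. When $H = \SL(3,\Z)$, the subgroup $N$ cannot be abelian and the extension cannot be split (Proposition \ref{prop.sharp}). The reduced C$^*$-algebra of the group in Corollary \ref{cor.nonexact} has an essential nuclear ideal, but it is not exact. Hence, our examples do not answer the original question of Kirchberg and Wassermann.

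The group $G$ is explicit. Suppose that $H$ is discrete and let $E$ be the edge set of a Cayley graph of $H$. Attach to each edge two copies of a large finite cyclic group. The product of all first copies and the direct sum of all second copies form a locally compact abelian group $V$. A finite set of edges acts on $V$ by interchanging the two copies along these edges. Then, $G = V \rtimes \Lambda$, where $\Lambda$ consists of the pairs $(c,h)$ such that $h \in H$ and $c$ is the edge set, counted modulo $2$, of a walk from the origin to $h$.

Several ingredients of this construction are known. The group $V$ is a semirestricted product, as studied by Cornulier \cite{Cor}, and regular representations of restricted products were analyzed by Blackadar \cite{Bl}. The group $\Lambda$ is a modulo $2$ version of the Magnus embedding \cite{Mag}. The corresponding homology covers of graphs, and their walls, were used by Arzhantseva, Guentner and \v{S}pakula \cite{AGS}. The principle that a large cocycle makes a non-singular Bernoulli action dissipative appears in the work of Vaes and Wahl \cite{VW}. Finally, the parity count over percolation clusters in Section \ref{sec.percolation} is borrowed from the correction of erasures in the toric code, see \cite{SBD}.

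\subsection*{Further notations and terminology}

We denote by $(\lambda_g)_{g \in G}$ the left regular representation of $G$, by $\rL(G)$ the von Neumann algebra that it generates and by $G^\circ$ the identity component of $G$. If $G_1 < G$ is a closed subgroup, the restriction of $\lambda$ to $G_1$ is a multiple of the regular representation of $G_1$. We can therefore view $\rL(G_1)$ as a von Neumann subalgebra of $\rL(G)$.

For a countable set $X$, we write $\F_2[X]$ for the discrete group of finitely supported functions from $X$ to $\Z/2\Z$. We identify its elements with the finite subsets of $X$, so that addition becomes the symmetric difference. The function supported in one point $x$ is denoted by $\delta_x$.

Fix, for the rest of the paper, a locally compact group $H$. By van Dantzig's theorem, we can choose an open subgroup $U < H$ such that $U/H^\circ$ is compact. If $H$ is discrete, we take $U = \{1\}$. Put $T := H/U$ and denote by $o \in T$ the trivial coset. The set $T$ is countable and $H^\circ$ acts trivially on it. The orbits of $U$ on $T$ are finite, because $U/H^\circ$ is compact and stabilizers are open.

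We write $\cF$ for the countable set of non-empty finite subsets of $T$, and we put
$$H_F := \{h \in H \mid hF = F\} \quad\text{for}\quad F \in \cF \; .$$
The pointwise stabilizer of $F$ is an open subgroup of a conjugate of $U$ and has finite index in $H_F$. So, $H_F$ is open and $H_F/H^\circ$ is compact.

\section{Bernoulli percolation on the coset space}\label{sec.percolation}

Choose a countable set $\cS \subset H \setminus U$ such that $U \cup \cS$ generates $H$. If $H$ is compactly generated, we take $\cS$ finite. Define the set of unoriented edges
$$E := \bigl\{ \{ho,hso\} \bigm| h \in H , s \in \cS \bigr\} \; .$$
The connected component of $o$ in the graph $(T,E)$ is invariant under $U$ and under $\cS$. Hence, the graph is connected. Let $E_1,E_2,\ldots$ be the finite or infinite list of the orbits of $H$ on $E$. If $E_n$ is the orbit of $\{o,so\}$, the neighbors of $o$ in the graph $(T,E_n)$ form the finite set $Uso \cup Us^{-1}o$. So, $(T,E_n)$ is regular of some finite degree $d_n \geq 1$. Put $m_e := 2^{n+1} d_n$ for all $e \in E_n$. Then, $m_{he} = m_e$ for all $h \in H$ and
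\begin{equation}\label{eq.subcritical}
\sum_{e \ni x} \frac{1}{m_e} \leq \frac{1}{2} \quad\text{for all}\quad x \in T \; .
\end{equation}

Given $O \subset E$, we call \emph{clusters} of $O$ the vertex sets of the connected components of the graph $(T,O)$. They form a partition of $T$.

\begin{lemma}\label{lem.percolation}
Let $O \subset E$ be the random subset that contains every edge $e$ independently with probability $1/m_e$. Almost surely, all clusters of $O$ are finite.
\end{lemma}
\begin{proof}
Fix $x \in T$. By \eqref{eq.subcritical}, the expected number of self-avoiding paths of length $k$ that start in $x$ and have all their edges in $O$ is at most $2^{-k}$. Every point in the cluster of $x$ is the end point of such a path for some $k \geq 0$. So, the expected size of this cluster is at most $2$. Since $T$ is countable, the lemma follows.
\end{proof}

Put $W := \F_2[E]$ and consider the $H$-equivariant homomorphism
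$$\partial : W \to \F_2[T] : \partial \{x,y\} = \delta_x + \delta_y \; .$$
If $\gamma$ is a walk in $(T,E)$ from $x$ to $y$, we denote by $[\gamma] \in W$ the sum of its edges. Note that $\partial [\gamma] = \delta_x + \delta_y$.

\begin{definition}
Let $O \subset E$ and $f \in \F_2[T]$. A cluster $C$ of $O$ is called \emph{odd} for $f$ if $\sum_{x \in C} f(x) = 1$, and \emph{even} otherwise. We denote by $\Odd(O,f) \subset T$ the union of the odd clusters.
\end{definition}

\begin{lemma}\label{lem.odd}
Let $O \subset E$, $f \in \F_2[T]$ and $c \in W$.
\begin{enumerate}
\item For all $h \in H$, we have $\Odd(hO,hf) = h \Odd(O,f)$.
\item If $c \subset O$, we have $\Odd(O,f + \partial c) = \Odd(O,f)$.
\item If all clusters of $O$ are finite, then $\Odd(O,\delta_o + \partial c) \in \cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is obvious. The second holds because both end points of an edge of $O$ lie in the same cluster. To prove the third, put $f = \delta_o + \partial c$. Since $f$ has finite support, only finitely many clusters are odd. Since $\sum_{x \in T} f(x) = 1$, at least one cluster is odd.
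\end{proof}

\section{The extension $G$ and an equivariant map to finite sets}\label{sec.extension}

Put $A_e := \Z/m_e\Z$ for $e \in E$ and define the locally compact abelian group
$$V := \prod_{e \in E} A_e \times \bigoplus_{e \in E} A_e \; ,$$
where the first factor is compact and the second is discrete. We write the elements of $V$ as $v = (v^0,v^1)$ and denote by $K = \{v \in V \mid v^1 = 0\}$ the first factor. The Haar measure $\nu$ of $V$ is the product of the Haar probability measure on $K$ and the counting measure on the second factor.

The group $H$ acts on $V$ by $(h \cdot v)^i_{he} = v^i_e$. This action is continuous, since edges have open stabilizers. For $c \in W$, we define $c \cdot v$ by interchanging $v^0_e$ and $v^1_e$ for all $e \in c$, leaving the other coordinates unchanged. Since $h \cdot (c \cdot v) = (hc) \cdot (h \cdot v)$, the formula
$$(c,h) \cdot v := c \cdot (h \cdot v)$$
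defines a continuous action of $W \rtimes H$ by automorphisms of $V$. This action preserves $\nu$, because $H$ leaves $K$ invariant and the elements of $W$ have order at most $2$.

The group $W \rtimes H$ also acts on the set $\F_2[T]$, by $(c,h) \cdot f = \partial c + hf$.

\begin{definition}\label{def.G}
We denote by $\Lambda$ the stabilizer of $\delta_o$, that is,
$$\Lambda := \{(c,h) \in W \rtimes H \mid \partial c = \delta_o + \delta_{ho} \} \; .$$
We put $G := V \rtimes \Lambda$ and define the homomorphism $\pi : G \to H : \pi(v,c,h) = h$.
\end{definition}

Observe that $\Lambda$ contains $U$. So, $\Lambda$ is open in $W \rtimes H$, and $K \rtimes U$ is an open subgroup of $G$. In particular, $G^\circ = H^\circ$.

\begin{proposition}\label{prop.group}
The homomorphism $\pi$ is continuous, open and surjective. Its kernel $N$ is totally disconnected and metabelian. If $H$ is totally disconnected, unimodular or compactly generated, then $G$ has the same property.
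\end{proposition}
\begin{proof}
For every $y \in T$, fix a walk $\gamma_y$ from $o$ to $y$. Since $([\gamma_{ho}],h) \in \Lambda$ for all $h \in H$, the map $\pi$ is surjective. It is continuous and open, because it restricts to the projection of $K \rtimes U$ onto $U$. Its kernel is $N = V \rtimes \Ker \partial$, which is totally disconnected and metabelian.

If $H$ is totally disconnected, so is $G$, because $G^\circ = H^\circ$. Next, $H$ preserves the counting measure on $W$ and $W \rtimes H$ preserves $\nu$. So, the modular function of $V \rtimes (W \rtimes H)$, and hence that of its open subgroup $G$, is the pull back of the modular function of $H$.

Assume finally that $H$ is compactly generated. Then, $\cS$ is finite and $o$ has finitely many neighbors $s_1 o,\ldots,s_k o$. Put $e_i = \{o,s_i o\}$ and let $\Lambda_0 < \Lambda$ be generated by $U$ and the elements $(e_i,s_i)$. Since $U$ is almost connected, $\Lambda_0$ is compactly generated. We have
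$$(c,h)(e_i,s_i) = (c + \{ho,hs_i o\}, hs_i) \; .$$
By induction on the length, it follows that for every walk $\gamma$ from $o$ to a point $x$, the group $\Lambda_0$ contains an element $([\gamma],h)$ with $ho = x$. As $U \subset \Lambda_0$, it contains all such elements.

To conclude that $\Lambda_0 = \Lambda$, we need that every $c \in W$ with $\partial c = \delta_o + \delta_x$ is of the form $[\gamma]$ for a walk from $o$ to $x$. Put $c' = c + [\gamma_x]$, so that $\partial c' = 0$. For every edge $e = \{y,z\}$ in $c'$, consider the closed walk that follows $\gamma_y$, then $e$ and then $\gamma_z$ backwards. Concatenating these closed walks, we get a closed walk whose edges add up to $c'$. Following it by $\gamma_x$ gives the required walk.

Given an edge $e = \{y,z\}$, one of the sets $[\gamma_y]$ and $[\gamma_y] + e$ contains $e$. So, there exists $(c,h) \in \Lambda$ with $e \in c$, and then $(c,h) \cdot K$ contains the second copy of $A_e$. Therefore, $K$ and $\Lambda$ generate $G$.
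\end{proof}

We order $A_e$ by identifying it with $\{0,\ldots,m_e - 1\}$. For $v \in V$, define
$$O(v) := \{e \in E \mid v^0_e = v^1_e\} \quad\text{and}\quad S(v) := \{e \in E \mid v^0_e < v^1_e\} \; .$$
So, $O(v)$ consists of the edges at which an interchange leaves no trace on $v$. The set $S(v)$ is contained in the support of $v^1$. It is therefore finite and depends in a locally constant way on $v$. Both maps $O$ and $S$ are $H$-equivariant. For all $c \in W$, we have
\begin{equation}\label{eq.flip}
O(c \cdot v) = O(v) \quad\text{and}\quad S(c \cdot v) = S(v) + \bigl(c \setminus O(v)\bigr) \; .
\end{equation}
We finally put
$$D(v) := \Odd\bigl(O(v), \delta_o + \partial S(v)\bigr) \quad\text{and}\quad \Omega_F := \{v \in V \mid D(v) = F\} \;\;\text{for}\;\; F \in \cF \; .$$
For all $x,y \in T$, the condition that $x$ and $y$ lie in the same cluster of $O(v)$ is open in $v$. Hence, the sets $\Omega_F$ are Borel.

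\begin{proposition}\label{prop.decoding}
We have $D(v) \in \cF$ for $\nu$-almost every $v \in V$. Moreover,
$$D\bigl((c,h) \cdot v\bigr) = h D(v) \quad\text{for all}\quad (c,h) \in \Lambda \;\;\text{and}\;\; v \in V \; .$$
\end{proposition}
\begin{proof}
Fix $v^1$ and let $v^0$ be distributed according to the Haar measure of $K$. The events $e \in O(v)$ are then independent and have probability $1/m_e$. So, the first statement follows from Lemmas \ref{lem.percolation} and \ref{lem.odd}.

Let $(c,h) \in \Lambda$ and put $w = (c,h) \cdot v$. By \eqref{eq.flip}, we have
$$O(w) = hO(v) \quad\text{and}\quad S(w) = hS(v) + c + \bigl(c \cap O(w)\bigr) \; .$$
Because $\delta_o + \partial c = \delta_{ho}$, we get
$$\delta_o + \partial S(w) = h\bigl(\delta_o + \partial S(v)\bigr) + \partial\bigl(c \cap O(w)\bigr) \; .$$
The first two statements of Lemma \ref{lem.odd} now imply that $D(w) = hD(v)$.
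\end{proof}

\begin{remark}
Everything depends on the fact that $\delta_o$ has odd total mass, which forces $D(v)$ to be non-empty. Replacing $\delta_o$ by $0$ in Definition \ref{def.G} produces the split extension $N \rtimes H$, with the same kernel $N$. When $H$ is discrete and non-amenable, the von Neumann algebra of this split extension is not injective, by Lemma \ref{lem.normalizer} below.
\end{remark}

\section{Proof of Theorem \ref{thm.main}}

The proof consists of three steps.
\begin{itemize}
\item Identify $\rL(V)$ with $\rL^\infty(V)$ and exhibit enough abelian projections to see that $\rL(N)$ is of type I.
\item Use Proposition \ref{prop.decoding} to find a partition of unity $(p_F)_{F \in \cF}$ in $\rL(G)$ whose corners are direct summands of the algebras $\rL(\pi^{-1}(H_F))$.
\item Deduce the properties of these corners from the compactness of $H_F/H^\circ$.
\end{itemize}

The formula
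$$\langle v,w \rangle := \prod_{e \in E} \exp\Bigl( \frac{2\pi i}{m_e} \bigl(v^0_e w^1_e + v^1_e w^0_e\bigr) \Bigr)$$
identifies $V$ with its Pontryagin dual, and this pairing is invariant under $W \rtimes H$. So, the Fourier transform identifies $\rL(V)$ with $\rL^\infty(V,\nu)$ in such a way that, inside $\rL(V \rtimes (W \rtimes H))$,
\begin{equation}\label{eq.covariance}
\lambda_g \, a \, \lambda_g^* = a \circ g^{-1} \quad\text{for all}\quad a \in \rL^\infty(V) \;\;\text{and}\;\; g \in W \rtimes H \; .
\end{equation}
If $L$ is a closed subgroup of $W \rtimes H$, the elements $a \lambda_g$ with $a \in \rL^\infty(V)$ and $g \in L$ span a weakly dense $*$-subalgebra of $\rL(V \rtimes L)$.

\begin{lemma}\label{lem.kernel}
The von Neumann algebra $\rL(N)$ is of type I.
\end{lemma}
\begin{proof}
Put $B := \{v \in V \mid S(v) = \emptyset\}$ and $q := 1_B$. We claim that $q$ is an abelian projection in $\rL(V \rtimes W)$. By \eqref{eq.flip}, we have for all $c \in W$,
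$$B_c := B \cap c \cdot B = \{v \in B \mid c \subset O(v)\} \; .$$
So, $c$ fixes every point of $B_c$. It follows from \eqref{eq.covariance} that $w_c := q \lambda_c q = 1_{B_c} \lambda_c$ commutes with $\rL^\infty(V)$. Hence, for all $c,c' \in W$,
$$w_c w_{c'} = 1_{B_{c'}} w_c \lambda_{c'} = 1_{B_c \cap B_{c'}} \lambda_{c + c'} = w_{c'} w_c \; .$$
The elements $a w_c$ span a weakly dense subspace of $q \rL(V \rtimes W) q$, which proves the claim.

For every $c \in W$, the projection $1_{c \cdot B} = \lambda_c q \lambda_c^*$ is thus abelian in $\rL(V \rtimes W)$. It belongs to the subalgebra $\rL(N)$ and is a fortiori abelian there. Since $S(v)$ and $O(v)$ are disjoint, \eqref{eq.flip} shows that $S(v) \cdot v \in B$ for all $v \in V$. So, the sets $c \cdot B$ cover $V$, and $\rL(N)$ contains a family of abelian projections with supremum $1$.
\end{proof}

For $F \in \cF$, put $p_F := 1_{\Omega_F} \in \rL^\infty(V)$ and consider the open subgroup $G_F := \pi^{-1}(H_F)$ of $G$.

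\begin{lemma}\label{lem.corner}
We have $\sum_{F \in \cF} p_F = 1$. For every $F \in \cF$, the projection $p_F$ is central in $\rL(G_F)$ and
$$p_F \rL(G) p_F = \rL(G_F) p_F \; .$$
\end{lemma}
\begin{proof}
By Proposition \ref{prop.decoding} and \eqref{eq.covariance}, the $p_F$ form a partition of unity and
\begin{equation}\label{eq.permute}
\lambda_g \, p_F \, \lambda_g^* = p_{\pi(g) F} \quad\text{for all}\quad g \in \Lambda \; .
\end{equation}
So, $p_F$ commutes with $\rL(G_F)$. Given $a \in \rL^\infty(V)$ and $g \in \Lambda$, the element $p_F \, a \lambda_g \, p_F$ equals $a \lambda_g p_F$ if $\pi(g) \in H_F$, and equals $0$ otherwise. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We take for $G$ the group of Definition \ref{def.G}. In view of Proposition \ref{prop.group}, only the statements about $M := \rL(G)$ have to be proven.

Fix $F \in \cF$. The group $G_F/H^\circ$ has the closed normal subgroup $\pi^{-1}(H^\circ)/H^\circ \cong N$, which is metabelian, with compact quotient $H_F/H^\circ$. So, $G_F/H^\circ$ is amenable and $\rL(G_F)$ is injective by Lemma \ref{lem.averaging}. By Lemma \ref{lem.corner}, all corners $p_F M p_F$ are injective. Then, $M$ is injective by Lemma \ref{lem.patching}.

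Suppose that $H$ is totally disconnected. Then, $G_F/N \cong H_F$ is compact. Combining Lemmas \ref{lem.kernel} and \ref{lem.averaging}, we get that $\rL(G_F)$ is of type I. Again by Lemmas \ref{lem.corner} and \ref{lem.patching}, $M$ is of type I.

Suppose finally that $H$ is an infinite discrete group, so that all $H_F$ are finite. By \eqref{eq.permute}, the projection
$$z_F := \sum_{h \in H/H_F} p_{hF}$$
is central in $M$ and is a sum of infinitely many projections equivalent with $p_F$. The $z_F$ have supremum $1$. Hence, $M$ is properly infinite.

We next show that $\cZ(M)$ is diffuse. Since $\cZ(M) z_F \cong \cZ(p_F M p_F)$, it suffices to consider the center of $\rL(G_F) p_F$ when $p_F \neq 0$. The space $Y$ of orbits of the finite group $H_F$ on the subsets of $E$ is a standard Borel space. Let $\theta : \Omega_F \to Y$ send $v$ to the orbit of $O(v)$. By \eqref{eq.flip}, $\theta$ is invariant under $\Lambda \cap G_F$. So, every bounded Borel function of $\theta$ lies in the center of $\rL(G_F) p_F$. The set $E_1$ is infinite and, for fixed $v^1$, its elements belong to $O(v)$ independently with the same probability, lying strictly between $0$ and $1$. Therefore, all fibers of $\theta$ are $\nu$-null. We have found a diffuse unital subalgebra of $\cZ(p_F M p_F)$, so that this center is diffuse.

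Altogether, $M$ is a properly infinite type I von Neumann algebra with separable predual and diffuse center. This means that $M \cong \rL^\infty([0,1]) \ovt \rB(\ell^2(\N))$.
\end{proof}

\section{Exactness and sharpness of the main theorem}

\begin{proof}[Proof of Corollary \ref{cor.nonexact}]
Let $H$ be a finitely generated group such that $\Cred(H)$ is not exact, see \cite{Gr,Oz1,Os}. Theorem \ref{thm.main} provides a compactly generated, unimodular, totally disconnected group $G$ with $G/N \cong H$ and $\rL(G) \cong \rL^\infty([0,1]) \ovt \rB(\ell^2(\N))$. By the Stone--von Neumann theorem, this is also the von Neumann algebra of the real Heisenberg group.

Since $N$ is amenable, the representation of $G$ on $\ell^2(G/N)$ is weakly contained in the regular representation. So, $\Cred(H)$ is a quotient of $\Cred(G)$. By Kirchberg's theorem \cite{Ki}, quotients of exact C$^*$-algebras are exact. Hence, $\Cred(G)$ is not exact, and neither is $G$.
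\end{proof}

In these examples, the failure of exactness is carried by a closed null set in the dual of $V$.

\begin{proposition}\label{prop.ideal}
If $H$ is a finitely generated discrete group, the set $\Omega := \bigcup_{F \in \cF} \Omega_F$ is open and dense in $V$, and $\rC_0(\Omega) \rtimes_{\text{\rm red}} \Lambda$ is an essential nuclear ideal of $\Cred(G) = \rC_0(V) \rtimes_{\text{\rm red}} \Lambda$.
\end{proposition}
\begin{proof}
We first show that every $\Omega_F$ is open. Take $v \in \Omega_F$ and put $f = \delta_o + \partial S(v)$. Since the graph $(T,E)$ is locally finite, there is a finite set $E' \subset E$ that contains
\begin{itemize}
\item the support of $v^1$ and all edges meeting $F$,
\item for any two points of $\supp f$ in the same cluster of $O(v)$, a path in $O(v)$ joining them.
\end{itemize}
Let $w \in V$ satisfy $w^1 = v^1$ and $w^0_e = v^0_e$ for all $e \in E'$. Then, $S(w) = S(v)$, and the odd clusters of $O(v)$ are clusters of $O(w)$. The set $(\supp f) \setminus F$ is partitioned by the even clusters of $O(v)$ into sets of even cardinality, each of which lies in a single cluster of $O(w)$. So, $O(w)$ has no other odd clusters and $D(w) = F$.

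Thus, $\Omega$ is open and $\Lambda$-invariant. Being conull, it is dense. Put $J := \rC_0(\Omega) \rtimes_{\text{\rm red}} \Lambda$ and denote by $\cE : \Cred(G) \to \rC_0(V)$ the canonical faithful conditional expectation. If $x \in \Cred(G)$ and $xJ = \{0\}$, then $\cE(x^*x)$ vanishes on $\Omega$, so that $x = 0$. Hence, $J$ is essential.

By Proposition \ref{prop.decoding}, $J$ is a direct sum of ideals indexed by the orbits of $H$ on $\cF$. The summand of $F$ has $\rC_0(\Omega_F) \rtimes_{\text{\rm red}} (\Lambda \cap G_F)$ as a full corner. The group $\Lambda \cap G_F$ is virtually abelian. So, these corners are nuclear, and therefore $J$ is nuclear.
\end{proof}

We end by showing that the subgroup $N$ in Theorem \ref{thm.main} cannot be made simpler.

\begin{lemma}\label{lem.normalizer}
Let $G_1$ be a locally compact group with $\rL(G_1)$ injective. If $K_1 < G_1$ is a compact open subgroup with normalizer $G_2$, then the discrete group $G_2/K_1$ is amenable.
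\end{lemma}
\begin{proof}
Since $G_2$ is open, there is a normal conditional expectation of $\rL(G_1)$ onto $\rL(G_2)$. So, $\rL(G_2)$ is injective. The average of $\lambda$ over $K_1$ is a central projection $p$ of $\rL(G_2)$, and $\rL(G_2) p \cong \rL(G_2/K_1)$. Hence, $\rL(G_2/K_1)$ is injective and $G_2/K_1$ is amenable.
\end{proof}

Shalom and Willis \cite{SW} proved that $\SL(3,\Z)$ has the outer commensurator-normalizer property. We use the following consequence: the image of any homomorphism from $\SL(3,\Z)$ to a totally disconnected locally compact group normalizes a compact open subgroup.

\begin{proposition}\label{prop.sharp}
Let $G_1$ be a totally disconnected locally compact group with $\rL(G_1)$ injective. Let $N_1 < G_1$ be an open normal subgroup such that $G_1/N_1 \cong \SL(3,\Z)$. Then, $N_1$ is not abelian and the quotient map $G_1 \to \SL(3,\Z)$ does not split.
\end{proposition}
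\begin{proof}
Put $\Gamma = \SL(3,\Z)$. If the quotient map splits, the resulting copy of $\Gamma$ normalizes a compact open subgroup of $G_1$, and hence also its intersection $K_1$ with $N_1$. Then, $\Gamma$ embeds in the quotient of the normalizer of $K_1$ by $K_1$. This contradicts Lemma \ref{lem.normalizer}.

If $N_1$ is abelian, conjugation defines an action of $\Gamma$ on $N_1$. Applying the theorem of Shalom and Willis to $N_1 \rtimes \Gamma$, we find a $\Gamma$-invariant compact open subgroup $K_1 < N_1$. Then, $K_1$ is normal in $G_1$ and $G_1/K_1$ surjects onto $\Gamma$. This again contradicts Lemma \ref{lem.normalizer}.
\end{proof}

\section{Appendix: permanence of injectivity and of type I}

The two lemmas below are standard. They rely on the following results.
\begin{itemize}
\item A von Neumann algebra acting on a Hilbert space is injective iff its commutant is injective (see \cite[Section 6]{Co}). The same holds for type I.
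\item The von Neumann algebra of a connected locally compact group is injective (Connes \cite[Corollary 6.9]{Co}).
\item The range of a faithful normal conditional expectation on a type I von Neumann algebra is of type I (Tomiyama \cite{To}).
\end{itemize}

\begin{lemma}\label{lem.averaging}
Let $G_1$ be a locally compact group and $G_2 < G_1$ a closed normal subgroup.
\begin{enumerate}
\item If $G_2$ is connected and $G_1/G_2$ is amenable, then $\rL(G_1)$ is injective.
\item If $\rL(G_2)$ is of type I and $G_1/G_2$ is compact, then $\rL(G_1)$ is of type I.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote by $P$ the commutant of $\rL(G_2)$ in $\rB(\rL^2(G_1))$. It is injective in the first case and of type I in the second. The automorphisms $\Ad \lambda_g$ define a continuous action of $G_1/G_2$ on $P$, with fixed point algebra $\rL(G_1)'$. Let $m$ be a left invariant mean on $G_1/G_2$ and define $\cE : P \to P$ by
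$$\omega(\cE(x)) = m\bigl(g \mapsto \omega(\lambda_g x \lambda_g^*)\bigr) \quad\text{for all}\quad \omega \in P_* \; .$$
Then, $\cE$ is a projection of norm one onto $\rL(G_1)'$. In the first case, it follows that $\rL(G_1)'$ is injective. In the second case, we take for $m$ the Haar measure. Then, $\cE$ is faithful and normal, so that $\rL(G_1)'$ is of type I. Passing to commutants ends the proof.
\end{proof}

\begin{lemma}\label{lem.patching}
Let $M$ be a von Neumann algebra and $(p_n)$ a sequence of projections in $M$ with sum $1$. If all $p_n M p_n$ are injective, then $M$ is injective. If they are all of type I, then $M$ is of type I.
\end{lemma}
\begin{proof}
Represent $M$ faithfully and let $z_n$ be the central support of $p_n$. Then, $M' z_n \cong M' p_n = (p_n M p_n)'$. Choose mutually orthogonal central projections $z'_n \leq z_n$ with sum $1$. It follows that $M' = \bigoplus_n M' z'_n$ is injective, respectively of type I. The same then holds for $M$.
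\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{AD} C. Anantharaman-Delaroche, Amenability and exactness for dynamical systems and their C$^*$-algebras. {\it Trans. Amer. Math. Soc.} {\bf 354} (2002), 4153--4178.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v{S}pakula, Coarse non-amenability and coarse embeddings. {\it Geom. Funct. Anal.} {\bf 22} (2012), 22--36.

\bibitem{Bl} B. Blackadar, The regular representation of restricted direct product groups. {\it J. Funct. Anal.} {\bf 25} (1977), 267--274.

\bibitem{CKM} P.-E. Caprace, M. Kalantar and N. Monod, A type I conjecture and boundary representations of hyperbolic groups. {\it Proc. Lond. Math. Soc.} {\bf 127} (2023), 447--486.

\bibitem{Co} A. Connes, Classification of injective factors. {\it Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem{Cor} Y. Cornulier, Locally compact wreath products. {\it J. Aust. Math. Soc.} {\bf 107} (2019), 26--52.

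\bibitem{Gr} M. Gromov, Random walk in random groups. {\it Geom. Funct. Anal.} {\bf 13} (2003), 73--146.

\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, The Novikov conjecture for linear groups. {\it Publ. Math. Inst. Hautes \'{E}tudes Sci.} {\bf 101} (2005), 243--268.

\bibitem{HR} C. Houdayer and S. Raum, Locally compact groups acting on trees, the type I conjecture and non-amenable von Neumann algebras. {\it Comment. Math. Helv.} {\bf 94} (2019), 185--219.

\bibitem{Ka} E. Kaniuth, Der Typ der regul\"{a}ren Darstellung diskreter Gruppen. {\it Math. Ann.} {\bf 182} (1969), 334--339.

\bibitem{Ki} E. Kirchberg, Commutants of unitaries in UHF algebras and functorial properties of exactness. {\it J. Reine Angew. Math.} {\bf 452} (1994), 39--77.

\bibitem{KW} E. Kirchberg and S. Wassermann, Exact groups and continuous bundles of C$^*$-algebras. {\it Math. Ann.} {\bf 315} (1999), 169--203.

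\bibitem{LP} A. T.-M. Lau and A. L. T. Paterson, Inner amenable locally compact groups. {\it Trans. Amer. Math. Soc.} {\bf 325} (1991), 155--169.

\bibitem{Mac} G. W. Mackey, Induced representations and normal subgroups. In {\it Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, 1961, 319--326.

\bibitem{Mag} W. Magnus, On a theorem of Marshall Hall. {\it Ann. of Math.} {\bf 40} (1939), 764--768.

\bibitem{Man} N. Manor, Exactness versus C$^*$-exactness for certain non-discrete groups. {\it Integral Equations Operator Theory} {\bf 93} (2021).

\bibitem{Os} D. Osajda, Small cancellation labellings of some infinite graphs and applications. {\it Acta Math.} {\bf 225} (2020), 159--191.

\bibitem{Oz1} N. Ozawa, Amenable actions and exactness for discrete groups. {\it C. R. Acad. Sci. Paris S\'{e}r. I Math.} {\bf 330} (2000), 691--695.

\bibitem{Oz2} N. Ozawa, Weakly exact von Neumann algebras. {\it J. Math. Soc. Japan} {\bf 59} (2007), 985--991.

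\bibitem{SW} Y. Shalom and G. A. Willis, Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity. {\it Geom. Funct. Anal.} {\bf 23} (2013), 1631--1683.

\bibitem{SBD} T. M. Stace, S. D. Barrett and A. C. Doherty, Thresholds for topological codes in the presence of loss. {\it Phys. Rev. Lett.} {\bf 102} (2009), 200501.

\bibitem{To} J. Tomiyama, On the projection of norm one in W$^*$-algebras, III. {\it T\^{o}hoku Math. J.} {\bf 11} (1959), 125--129.

\bibitem{VW} S. Vaes and J. Wahl, Bernoulli actions of type III$_1$ and $L^2$-cohomology. {\it Geom. Funct. Anal.} {\bf 28} (2018), 518--562.

\bibitem{WY} H. Wendt and M. Yamashita, Boundaries of groups with compact-by-amenable decomposition. {\it Preprint}, arXiv:2611.24299.

\end{thebibliography}

\end{document}
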